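\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\St}{St}

\begin{document}
\title{Spectra of biperiodic planar networks without genericity or minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
George proved that the spectral map of minimal biperiodic planar networks with complex conductances is birational. We replace this generic statement by two exact ones. On every minimal graph, the spectral map is a bijection from all conductance functions onto an explicit set of self-dual sheaves, and its inverse is a residue formula. The spectral curve may be singular, reducible or non-reduced. On arbitrary graphs, the spectral map is a bijection from networks modulo the elementary electrical moves onto all spectral data. We also prove George's conjecture comparing the spectral divisor of a network with that of its dimer model.
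\end{abstract}
\tableofcontents

\section{Introduction}

Let $G$ be a finite graph embedded in the torus $\T=\mathbb R^2/\Z^2$, and let $c:E(G)\to\C^*$ assign a conductance to each edge. The pair $(G,c)$, or its lift $(\tilde G,\tilde c)$ to the plane, is a \emph{biperiodic planar network}. Its Laplacian $\Delta$ is a square matrix over $R=\C[z^{\pm1},w^{\pm1}]$, and the zero set of the characteristic polynomial $P=\det\Delta$ is its spectral curve. We ask how far the spectrum determines the network, and which spectra occur.

George \cite{Geo} answered this for generic conductances on a minimal graph. There the compactified spectral curve $C$ is invariant under $\sigma(z,w)=(1/z,1/w)$ and has a node at $(1,1)$, with preimages $q_1,q_2$ on the normalization $\hat C$. The cokernel of $\Delta$ gives a divisor $S$ with
\begin{equation}\label{prym}
S+\sigma(S)-q_1-q_2\equiv K_{\hat C},
\end{equation}
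and the zig-zag paths give a labelling $\nu$ of the points at infinity. George's theorem says that $c\mapsto(C,S,\nu)$ is a birational map from conductances modulo scaling to the space of such triples. It leaves open which triples are attained, what happens at special conductances, and what happens on other graphs.

To treat special curves we keep the cokernel itself, together with its duality. Write $\bar f(z,w)=f(1/z,1/w)$; there is no complex conjugation. The word hermitian and the notation $A^*=\bar A^T$ refer to this involution. Let $\K$ be the fraction field of $R$.

\begin{definition}
A \emph{spectral datum} is a triple $(M,\lambda,\epsilon)$, where
\begin{enumerate}
\item $M$ is a finitely generated torsion $R$-module;
\item $\lambda:M\times M\to\K/R$ is a hermitian form, linear in the second variable, which is nonsingular: $x\mapsto\lambda(x,\cdot)$ is a bijection $M\to\mathrm{Hom}_R(M,\K/R)$;
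\item $\epsilon:M\to\C=R/(z-1,w-1)$ is a nonzero $R$-linear map.
\end{enumerate}
\end{definition}

A network with $P\neq0$ has the spectral datum
\[
M=\coker\Delta,\qquad\lambda(x,y)=x^*\Delta^{-1}y,\qquad\epsilon(x)=\textstyle\sum_vx_v(1,1).
\]

For a minimal graph, the labelling $\nu$ is replaced by a \emph{framing}, which is a self-dual family of extensions of $M$ to infinity (Definition \ref{framing}). A framing attaches to each vertex or face $r$ of $\tilde G$ a space of global sections $H(r)\subset M$. We call a framed datum \emph{$G$-regular} if
\[
H(f)=0\ \text{ for every face }f,\qquad\epsilon(H(v))\neq0\ \text{ for every vertex }v.
\]

\begin{theorem}\label{thmA}
Let $G$ be a minimal graph. The spectral map is a bijection from $(\C^*)^{E(G)}$ to the set of isomorphism classes of $G$-regular framed spectral data. For such a datum each $H(v)$ contains a unique $\psi_v$ with $\epsilon(\psi_v)=1$, and the inverse map is
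\begin{equation}\label{inverse}
\frac1{c_{uv}}=\res_{i(v,u)}\lambda(\psi_v,\psi_u).
\end{equation}
\end{theorem}

The residue is taken at infinity, in the direction of a zig-zag path through $uv$ (Sections \ref{zz} and \ref{resid}). Nothing is assumed about the curve. For George's nodal curves, the theorem says that $(C,S,\nu)$ is attained exactly when finitely many explicit translates of $S$ are non-special, and is then attained once (Corollary \ref{nodal}). It also implies that every irreducible symmetric curve through $(1,1)$, however singular, occurs on every minimal graph with the right Newton polygon (Corollary \ref{irred}).

Our second result has neither a minimality hypothesis nor a regularity condition. Call two networks \emph{equivalent} if they are related by $Y-\Delta$, series, parallel, loop and pendant moves (Section \ref{moves}).

\begin{theorem}\label{thmB}
The spectral map is a bijection from equivalence classes of biperiodic planar networks with $P\neq0$ to isomorphism classes of spectral data.
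\end{theorem}

The condition $P\ne0$ says only that there is a spectral curve. The equivalence here is coarser than $Y-\Delta$ equivalence, since it may pass through non-minimal graphs, and it forgets the framing. Both theorems concern complex conductances, and we make no claim about positivity.

On the way we extend the classification of networks in a disk \cite{CGV,CIM} from positive to complex conductances (Theorem \ref{disk}). Section \ref{conj} proves the conjecture of \cite[\S9]{Geo}.

For dimers, the spectral map is due to Kenyon and Okounkov \cite{KO} and Goncharov and Kenyon \cite{GK}. It was inverted for generic data in \cite{Fock,GGK} and for positive weights in \cite{BCdT}. Treumann, Williams and Zaslow \cite{TWZ} embedded the space of all complex dimer weights in a category of sheaves on a toric stack, and our framings are a concrete form of that stacky structure. The construction of $\psi_v$ and of its difference equation follows Krichever's Baker--Akhiezer method, used for self-adjoint lattice operators in \cite{DGNS}. Vanishing conditions like $H(f)=0$ are familiar from determinantal representations \cite{Bea}.

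Silver and Williams \cite{SW1} studied $\coker\Delta$ as an invariant of signed graphs on surfaces. The algebra behind Theorem \ref{thmB} follows the stable classification of lattices by linking forms \cite{Wall,Dur}. In the disk we use the symplectic action of Lam and Pylyavskyy \cite{LP}. The realization of Lagrangian boundary data, and planarization with signed conductances, are treated by Jekel \cite{Jek}; see also \cite{Joh}. Our contribution there is that the planar moves are complete.

\section{Resistor networks}

\subsection{Electrical moves}\label{moves}
Graphs are taken up to isotopy. Unless they are minimal, they need not be connected and their faces need not be disks. Equivalence is generated by the following local moves and their inverses.
\begin{enumerate}
\item Remove a loop bounding an empty disk, or a vertex of degree one with its edge.
\item Replace two edges of conductances $a,b$ bounding an empty bigon by one of conductance $a+b$. If $a+b=0$, delete both.
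\item Replace two edges of conductances $a,b$ at a vertex of degree two by one of conductance $ab/(a+b)$. If $a+b=0$ and their other endpoints are distinct, contract both.
\item Replace a $Y$ with conductances $a,b,c$, where $d=a+b+c\neq0$, by the triangle with opposite conductances $bc/d$, $ac/d$, $ab/d$.
\end{enumerate}

\subsection{The Laplacian}
Choosing a lift of each vertex identifies $R^{V(G)}$ with the finitely supported functions on $V(\tilde G)$, with monomials acting by translation. The Laplacian is $\Delta\delta_v=\sum_{u\sim v}c_{uv}(\delta_v-\delta_u)$.

A \emph{marked matrix} is a pair $(\Delta,\e)$, where $\Delta$ is a hermitian $n\times n$ matrix over $R$ with $\det\Delta\neq0$, and $\e\in\C^n$ is a nonzero vector with $\Delta(1,1)\e=0$. It has a spectral datum as above, with $\epsilon(x)=\e^Tx(1,1)$. For a network $\e=\one=(1,\dots,1)^T$. Two operations preserve the datum:
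\begin{itemize}
\item \emph{congruence} $(\Delta,\e)\mapsto(g^*\Delta g,\,g(1,1)^{-1}\e)$ for $g\in GL_n(R)$, the isomorphism being $x\mapsto g^*x$;
\item adding a summand $(U,0)$, with $U$ hermitian and invertible over $R$.
\end{itemize}
If $U$ is invertible over $R$, block elimination gives a congruence
\begin{equation}\label{schur}
\left(\begin{pmatrix}A&B\\B^*&U\end{pmatrix},\binom{\e'}{\e''}\right)\cong(A-BU^{-1}B^*,\e')\oplus(U,0).
\end{equation}

\begin{lemma}\label{invariance}
The moves preserve the condition $P\neq0$ and the spectral datum.
\end{lemma}
\begin{proof}
Each move either leaves $\Delta$ unchanged or replaces it by a Schur complement as in \eqref{schur}. The block $U$ is a nonzero scalar, except for the contraction in move 3. There we eliminate the middle vertex and one endpoint, so $U=\left(\begin{smallmatrix}0&a\\a&*\end{smallmatrix}\right)$ for suitable lifts. The equation at the middle vertex equates the values at the two endpoints, so the Schur complement is the Laplacian of the contracted network.
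\end{proof}

\subsection{Zig-zag paths and minimality}\label{zz}
Suppose that the faces of $G$ are disks. Draw each unoriented zig-zag path as a strand of the medial graph, and call its lifts to the plane \emph{lines}. The lines cut the plane into \emph{regions}, one for each vertex and each face of $\tilde G$, and their crossings are the edges of $\tilde G$. Two regions are \emph{adjacent} if they share a side.

The graph is \emph{minimal} if no line crosses itself and two lines cross at most once. In that case no line is closed. Lines with parallel homology classes are disjoint, since a crossing would repeat periodically, so the classes are primitive. Any other two lines cross exactly once. We fix a minimal $G$ until the end of Section \ref{secinv}.

Let $h_1,\dots,h_{2k}:\Z^2\to\Z$ be the primitive linear forms that vanish on the class of some zig-zag path, in counterclockwise order. Put $i'=i+k$ modulo $2k$, so that $h_{i'}=-h_i$. Let $m_i$ be the number of unoriented zig-zag paths with class in $\ker h_i$. Let $N$ be the polygon centered at the origin whose $i$th side has inner normal $h_i$ and lattice length $m_i$. The polynomial $P$ is supported in $N$, and its coefficient at each vertex of $N$ is, up to sign, a monomial in the conductances (\cite{GK}; \cite[\S\S3--4]{Geo}). Thus \emph{$P$ has Newton polygon $N$ for every $c\in(\C^*)^{E(G)}$.}

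The lines of direction $\ker h_i$ cut the plane into strips. Number these consecutively in the direction of increasing $h_i$, with a fixed base region in strip $0$. Let $x_i(r)$ be the number of the strip containing the region $r$. Then
\[
x_{i'}=-x_i,\qquad x_i(r+\gamma)=x_i(r)+m_ih_i(\gamma)\quad(\gamma\in\Z^2).
\]
A side of $r$ has \emph{type $i$} if $x_i$ decreases when we leave $r$ through it. The next lemma is standard; compare \cite{Gul}.

\begin{lemma}\label{sides}
The sides of a region have distinct types.
\end{lemma}
\begin{proof}
Two lines that cross do so once, so the sign of the crossing is the homological one. Hence, going counterclockwise around a region, the form $h_i$ of the current side turns at each corner by an angle in $(0,\pi)$. The total for a region is a positive multiple of $2\pi$, and the four angles at a crossing add up to $2\pi$. On $\T$ there are as many regions as crossings, by Euler's formula. So every total is exactly $2\pi$.
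\end{proof}

For an edge $vu$ of $\tilde G$, let $i(v,u)$ be the type of the side of the region $v$ that follows the corner $vu$ counterclockwise. The corresponding side of $u$ lies on the same line, so $i(u,v)=i(v,u)'$.

\section{Spectral data}

Let $(M,\lambda,\epsilon)$ be a spectral datum. Since $\K/R$ has no nonzero submodule of finite length and $\lambda$ is nonsingular, $M$ has none either. So $M$ is pure of dimension one and has projective dimension one. By Theorem \ref{KL}(1) it is the cokernel of a square matrix. The determinant $P$ of this matrix is well defined up to a unit and annihilates $M$. In this section and the next we consider data for which $P$ has Newton polygon $N$.

\subsection{Residues at infinity}\label{resid}
For each $i$ choose monomials $s=s_i$, $t=t_i$ whose exponents form a positively oriented basis, with $h_i(s)=0$ and $h_i(t)=1$. We take $s_{i'}=\bar s_i$ and $t_{i'}=\bar t_i$. Put
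\[
O_i=\C[s^{\pm1}][[t]],\qquad R_i=O_i[t^{-1}],\qquad M_i=R_i\otimes_RM,\qquad\hat M=\bigoplus_{i=1}^{2k}M_i.
\]
For $\varphi=\sum_n\varphi_n(s)t^n\in\C(s)((t))$, let $\res_i\varphi$ be the sum of the residues of $\varphi_0(s)\,ds/s$ on $\C^*$. Equivalently, it is the constant term of $\varphi_0$ expanded at $s=\infty$, minus its constant term expanded at $s=0$. This vanishes on $R_i$. The form $\lambda$ extends to $M_{i'}\times M_i\to P^{-1}R_i/R_i$, so we obtain $\C$-bilinear forms
\[
(x,y)_i=\res_i\lambda(x,y)\ \text{ on }M_{i'}\times M_i,\qquad(x,y)=\sum_i(x_{i'},y_i)_i\ \text{ on }\hat M.
\]
Since $\lambda$ is hermitian, $(x,y)_i=(y,x)_{i'}$.

\begin{lemma}\label{isotropic}
The map $M\to\hat M$ is injective, and $(x,y)=0$ for $x,y\in M$.
\end{lemma}
\begin{proof}
By purity, a nonzero kernel would contain a submodule $R/Q$ with $Q$ an irreducible factor of $P$. Each $R_i$ is flat over $R$, so $R_i/Q$ would be zero for all $i$. But the Newton polygon of $Q$ is a Minkowski summand of $N$ and is not a point. It therefore has a side of positive length with some inner normal $h_i$, and $Q$ is not a unit in that $R_i$.

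For $\varphi\in P^{-1}R$, the two constant terms defining $\res_i\varphi$ come from expanding $1/P$ as a geometric series at the two endpoints of the $i$th side of $N$. So $\sum_i\res_i\varphi$ telescopes to zero.
\end{proof}

\begin{definition}\label{framing}
A \emph{framing} is a family of finitely generated $O_i$-submodules $F^i_a\subset M_i$, for $1\le i\le 2k$ and $a\in\Z$, such that
\begin{enumerate}
\item $F^i_a\supset F^i_{a+1}$, with one-dimensional quotient;
\item $t_iF^i_a=F^i_{a+m_i}$ and $\bigcup_aF^i_a=M_i$;
\item $F^{i'}_{-a}$ is the annihilator of $F^i_a$ under $(\cdot,\cdot)_i$.
\end{enumerate}
For a region $r$ we put $L_r=\bigoplus_iF^i_{x_i(r)}$ and $H(r)=M\cap L_r$.
\end{definition}

The filtration of each $M_i$ is separated and complete. It follows from (3) that $(\cdot,\cdot)$ is nondegenerate on $\hat M$ and that each $L_r$ is isotropic. If $r,r'$ are adjacent, then $L_r\cap L_{r'}$ has codimension one in $L_r$.

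\subsection{The framing of a minimal network}
Let $M$ be the datum of $(G,c)$. We write $\delta_v$ also for its class in $M$ or $M_i$. Define $F^i_a$ to be the $O_i$-span of the $\delta_v$ with $x_i(v)\geq a$.

\begin{proposition}\label{direct}
This is a framing. If $x_i(u)=a$ and the vertex $u$ has a side of type $i'$, then $\delta_u$ spans $F^i_a/F^i_{a+1}$. For every edge, $(\delta_v,\delta_u)_{i(v,u)}=1/c_{uv}$.
\end{proposition}
\begin{proof}
Finite generation and (2) are clear. Fix $i$, write $x=x_i$, and picture $s$ pointing right and $x$ increasing upwards. Let $V_a$ be the set of vertices in strip $a$. Let $V_a^+$ and $V_a^-$ consist of those with a side on its upper and lower boundary line. The edges on the upper line form a zig-zag path alternating between $V_a^+$ and $V_{a+1}^-$, which visits each of these vertices once by Lemma \ref{sides}. No other edge joins the two strips. Modulo $s$ the path has
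\[
2\rho=\sum_{j=1}^km_j|\det(h_i,h_j)|
\]
edges. This is the width of $N$ measured by $h_i$, so $\min_Nh_i=-\rho$.

Put $y(v)=a-1$ for $v\in V_a^-$ and $y(v)=a$ for the other $v\in V_a$. Then $\Delta\delta_v$ is supported on $\{x\ge y(v)\}$. The part of $\Delta$ from $\{y=a\}$ to $\{x=a\}$ is
\[
\Delta_a=\begin{pmatrix}Z_a&*\\0&D_a\end{pmatrix}:\ \C[V_{a+1}^-]\oplus\C[V_a\setminus V_a^-]\longrightarrow\C[V_a^+]\oplus\C[V_a\setminus V_a^+].
\]
Both diagonal blocks are square matrices over $\C[s^{\pm1}]$. The block $Z_a$ imposes a two-term relation between each pair of consecutive elements of $V_a^+$. So $\coker Z_a$ is one-dimensional, spanned by any of them, and $\det Z_a$ has exactly one root in $\C^*$.

Take the lifts with $0\le x<m_i$ as a basis of the target of $\Delta$. For the source, multiply by $t$ the $\rho$ basis vectors in $V_0^-$; this gives lifts with $0\le y<m_i$. The resulting matrix has entries in $\C[s^{\pm1}][t]$ and determinant $t^\rho P$. At $t=0$ it is block triangular with diagonal blocks $\Delta_0,\dots,\Delta_{m_i-1}$. Thus $\prod_a\det Z_a\det D_a$ is the part of $P$ on the $i$th side of $N$, which has exactly $m_i$ roots in $\C^*$ with multiplicity. The $Z_a$ account for all of them, so each $D_a$ is invertible over $\C[s^{\pm1}]$.

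In particular every $\Delta_a$ is injective. So if $g\in R_i^{V(G)}$ and $\Delta g$ is supported on $\{x\ge a\}$, then $g$ is supported on $\{y\ge a\}$. Hence
\[
F^i_a/F^i_{a+1}=\coker\Delta_a=\coker Z_a.
\]
This proves (1) and the statement about $\delta_u$.

Now let $u\in V_a$ and expand $\Delta^{-1}\delta_u$ over $\C(s)((t))$. It is supported on $\{y\ge a\}$, and its part on $\{y=a\}$ is $\Delta_a^{-1}\delta_u$. If $x(v)\le a$, then either $y(v)<a$, or $v\in V_a\setminus V_a^-$ and the coefficient of $\delta_v$ is computed by $D_a^{-1}$. In both cases the coefficient has no pole in $\C^*$. Thus
\begin{equation}\label{vanish}
(\delta_v,\delta_u)_i=0\qquad\text{if }x_i(v)\le x_i(u).
\end{equation}
If $i(v,u)=i$, then $u\in V_a^+$ and $v$ is its right neighbor on the zig-zag path. The expansion of $Z_a^{-1}\delta_u$ at $s=0$ is $-\delta_v/c_{uv}$ plus terms further right. Its expansion at $s=\infty$ is supported to the left of $u$. So $(\delta_v,\delta_u)_i=1/c_{uv}$.

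By \eqref{vanish}, $F^{i'}_{-a}$ annihilates $F^i_a$. The last computation shows that the induced pairing of the lines $F^{i'}_{-a-1}/F^{i'}_{-a}$ and $F^i_a/F^i_{a+1}$ is nonzero for every $a$. Together these give (3).
\end{proof}

\begin{proposition}\label{regular}
The framed datum of $(G,c)$ is $G$-regular, and $H(v)=\C\delta_v$.
\end{proposition}
\begin{proof}
By Proposition \ref{direct}, $\delta_v\in L_v\setminus L_f$ for each face $f$ adjacent to $v$. We construct similar elements for faces.

Given faces $f,f'$, take a dual path from $f$ to $f'$ and put
\[
\varphi(f,f')=\sum_ec_e(\delta_{\mathrm{left}(e)}-\delta_{\mathrm{right}(e)})\in M,
\]
summing over the edges crossed. A loop around a vertex $v$ contributes $\pm\Delta\delta_v=0$, so the path does not matter.

Suppose that $f,f'$ lie in the half-plane $\{x_i\ge a\}$, bounded by a line $\ell$. Consecutive faces along $\ell$ in this half-plane are separated by a vertex, and we can go around that vertex without crossing its two edges on $\ell$. So excursions outside the half-plane can be removed from the path, and $\varphi(f,f')\in F^i_a$.

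Consequently $\varphi(f,f')$ converges in $M_i$ as $x_i(f')\to+\infty$. Let $\delta_f\in\hat M$ have these limits as its components. Then $\delta_f\in L_f$ and $\delta_f-\delta_{f'}=\varphi(f,f')\in M$. Suppose that $x_i(f)=a$ and $f$ has a side of type $i'$. The edge $e$ at an end of this side has one endpoint $u$ in $V_a^+$. Its other endpoint and its other face lie in strip $a+1$. So $\delta_f\equiv\pm c_e\delta_u\not\equiv0$ modulo $F^i_{a+1}$.

We conclude that $L_r=(L_r\cap L_{r'})+\C\delta_r$ for all adjacent regions $r,r'$. Fix a face $f$. Every $\delta_r$ lies in $M+L_f$, so by induction along a chain of adjacent regions every $L_r$ does too. Hence $M+L_f=\hat M$. Both summands are isotropic, so $H(f)=M\cap L_f$ is orthogonal to $\hat M$ and is zero.

For a vertex $v$, comparison with an adjacent face gives $\dim H(v)\le1$. Finally $\delta_v\in H(v)$ and $\epsilon(\delta_v)=1$.
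\end{proof}

\subsection{Compatibility with $Y-\Delta$ moves}
Suppose that $G_2$ is obtained from $G_1$ by replacing a $Y$ with a triangle. The lines of the two graphs correspond, and we number the strips alike. Lemma \ref{invariance} identifies the two data, preserving $\delta_v$ for $v\in V(\tilde G_2)$. Thus $F^i_a(G_2)\subset F^i_a(G_1)$ for all $i,a$, and taking annihilators gives equality. So $Y-\Delta$ moves preserve the framed datum.

\section{Inverse spectral map}\label{secinv}

\subsection{Proof of Theorem \ref{thmA}}
Propositions \ref{direct} and \ref{regular} show that the datum of a network is $G$-regular and that \eqref{inverse} recovers $c$. It remains to realize a given $G$-regular framed datum $M$.

\emph{The conductances.} As before $\dim H(v)\le1$, so $\psi_v$ exists and is unique. By uniqueness, translating $v$ multiplies $\psi_v$ by the corresponding monomial.

Suppose that $v$ has a side of type $i$, and let $a=x_i(v)$. Since $H(f)=0$ for the face $f$ behind this side, $\psi_v$ spans $F^{i'}_{-a}/F^{i'}_{-a+1}$. By Definition \ref{framing}(3),
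\begin{equation}\label{test}
\text{the kernel of }(\psi_v,\cdot)_i\text{ on }F^i_{a-1}\text{ is }F^i_a.
\end{equation}
If the edge $vu$ is at an end of this side, then $x_i(u)=a-1$ and $u$ has a side of type $i'$. So $\psi_u$ spans $F^i_{a-1}/F^i_a$, and $(\psi_v,\psi_u)_i\neq0$. Thus \eqref{inverse} defines numbers $c_{uv}\in\C^*$. They are periodic, and they are symmetric because $i(u,v)=i(v,u)'$.

\emph{The equation.} Let $j$ and $i$ be the types of the sides of $v$ before and after the corner $vu$. For $l\ne i,j$ we have $x_l(u)\ge x_l(v)$, so $(\psi_v,\psi_u)_l=0$. Lemma \ref{isotropic} then gives $(\psi_v,\psi_u)_j=-1/c_{uv}$.

Put $\xi=\sum_{u\sim v}c_{uv}\psi_u$. If $v$ has no side of type $i$, every term lies in $F^i_{x_i(v)}$. Otherwise it has exactly one such side, and only the two terms from the ends of that side lie outside $F^i_{x_i(v)}$. They lie in $F^i_{x_i(v)-1}$ and give $(\psi_v,\xi)_i=1-1=0$. By \eqref{test} we get $\xi\in H(v)$. Applying $\epsilon$ shows that $\xi=(\sum_uc_{uv})\psi_v$.

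Let $(M^c,\lambda^c,\epsilon^c)$ be the framed datum of $(G,c)$. We have shown that $\delta_v\mapsto\psi_v$ defines a homomorphism $\phi:M^c\to M$, with $\epsilon\phi=\epsilon^c$.

\emph{The map $\phi$ is an isomorphism.} It respects the filtrations and is bijective on each quotient $F^i_a/F^i_{a+1}$. By completeness it is bijective on each $F^i_a$, and hence on $\hat M^c$.

Since $\lambda^c$ is nonsingular, there is an endomorphism $\alpha$ of $M^c$ with $\lambda(\phi x,\phi y)=\lambda^c(x,\alpha y)$. Then $\alpha F^i_a$ annihilates $F^{i'}_{-a}$, so $\alpha F^i_a\subset F^i_a$. By Proposition \ref{regular}, $\alpha\delta_u=\alpha_u\delta_u$ for scalars $\alpha_u$. For an edge $uv$ we get
\[
1/c_{uv}=(\psi_v,\psi_u)_{i(v,u)}=\alpha_u(\delta_v,\delta_u)_{i(v,u)}=\alpha_u/c_{uv}.
\]
So $\alpha=1$, and $\phi$ preserves the forms. As $\lambda^c$ is nonsingular, $\phi$ is injective and $M=\phi(M^c)\oplus M'$, where $M'$ is the orthogonal complement. Now $\hat M'=0$, so $M'=0$ by Lemma \ref{isotropic}.\qed

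\subsection{Irreducible curves}
Let $C$ be the closure of the scheme $\{P=0\}$ in the toric surface of $N$. It avoids the torus fixed points. Gluing $M$ to the modules $F^i_{x_i(r)}$ gives a pure sheaf $\cM_r$ on $C$ with $H^0(\cM_r)=H(r)$.

By adjunction, the dualizing sheaf $\omega_C$ restricts on $(\C^*)^2$ to $(P^{-1}R/R)\frac{dz}z\wedge\frac{dw}w$. Up to sign, $\res_i$ is the sum of the residues at the points of $C$ on the $i$th boundary divisor. By local duality $(\cdot,\cdot)_i$ is therefore perfect, and Definition \ref{framing}(3) says that $\lambda$ extends to isomorphisms $\sigma^*\cM_r\cong\mathcal Hom(\cM_r,\omega_C)$. Serre duality gives $\chi(\cM_r)=0$.

The dual graph $G^\vee$ has the same lines as $G$, so the two graphs have the same framed data.

\begin{lemma}\label{parity}
A framed datum is $G$-regular or $G^\vee$-regular if and only if $H(r)\cap\ker\epsilon=0$ for all regions $r$.
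\end{lemma}
\begin{proof}
Necessity is clear. Conversely, the condition gives $\dim H(r)\le1$. So it suffices to show that $\dim H(r)-\dim H(r')=\pm1$ for adjacent $r,r'$.

Let $\cM_+$ and $\cM_-$ be the sum and the intersection of $\cM_r$ and $\cM_{r'}$. Then $\sigma^*\cM_-$ is dual to $\cM_+$, so $h^0(\cM_+)-h^0(\cM_-)=\chi(\cM_+)=1$. Thus the image of $H^0(\cM_+)$ in the plane $(L_r+L_{r'})/(L_r\cap L_{r'})$ is a line, and it is isotropic by Lemma \ref{isotropic}. The form on this plane is symmetric and nondegenerate, so its only isotropic lines are the images of $L_r$ and $L_{r'}$. The claim follows.
\end{proof}

\begin{corollary}\label{irred}
Let $P=\bar P$ be irreducible, with Newton polygon $N$ and $P(1,1)=0$. Then $P=\det\Delta$ for some $c\in(\C^*)^{E(G)}$.
\end{corollary}
\begin{proof}
Start with the datum of the marked $1\times1$ matrix $(P,1)$. For $1\le i\le k$ let $F^i_0=O_i\cdot1$, and choose a composition series of the $m_i$-dimensional module $F^i_0/tF^i_0$. Conditions (2) and (3) of Definition \ref{framing} extend these choices to a framing.

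Let $\mathcal K_r=\ker(\epsilon:\cM_r\to\C)$. Up to isomorphism there are finitely many of these sheaves. Each has $\chi=-1$, so $h^1>0$. As $C$ is integral, a general point $p$ satisfies $H^0(\mathcal K_r(\sigma p))=H^0(\mathcal K_r)$ for all $r$. Hence
\[
h^0(\mathcal K_r(\sigma p-p))=h^0(\mathcal K_r(-p))=\max(h^0(\mathcal K_r)-1,0).
\]
Tensoring a framed datum with $\mathcal O(\sigma p-p)$ gives another one, because $\sigma$ takes this line bundle to its inverse. After finitely many such steps, Lemma \ref{parity} and Theorem \ref{thmA} give a network on $G$ or on $G^\vee$.

Passing to the dual graph with reciprocal conductances preserves $\det\Delta$ up to a unit (see Section \ref{conj}). So $\det\Delta$ is a unit times $P$ for a network on $G$. By symmetry the unit is a constant, and we rescale $c$.
\end{proof}

We do not determine which reducible polynomials occur on a prescribed minimal graph. By Theorem \ref{thmB}, every nonzero $P=\bar P$ with $P(1,1)=0$ occurs on some graph.

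\subsection{Curves with one node}
Let $C$ be irreducible and given by $P=\bar P$. Suppose that it is transverse to the toric boundary and that a node at $(1,1)$ is its only singularity. Let $\pi:\hat C\to C$ be the normalization, of genus $g$. Take a vertex $v_0$ as the base region.

The supports of the quotients $F^i_a/F^i_{a+1}$ label the points at infinity by oriented zig-zag paths, with $\sigma$ corresponding to reversal. This is the labelling $\nu$. We have $\cM_r=\cM_{v_0}(-d(r))$ for a divisor $d(r)$ at infinity which depends only on $r$ and $\nu$. Up to sign convention, $d$ is the discrete Abel map of \cite{Fock,Geo}. For a network, $S$ is the divisor of the section $\delta_{v_0}$ of $\cM_{v_0}$.

\begin{corollary}\label{nodal}
Fix any such $C$ and $\nu$. The map $c\mapsto S$ is a bijection from the conductance functions on $G$ with this curve and labelling, modulo scaling, to the effective divisors $S$ of degree $g$ on $\hat C$ that satisfy \eqref{prym} and
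\[
h^0(\hat C,S-d(r))=1\quad\text{for every vertex and face }r.
\]
\end{corollary}
\begin{proof}
Any datum with this $P$ is locally free at the node. Indeed, take local coordinates with $\sigma=-1$ and $P=xy$. The only other possibility is the orthogonal sum $\mathcal O/(x)\oplus\mathcal O/(y)$. On the first summand we would have $\lambda(1,1)=\beta/x$ with $\beta$ a unit. The hermitian condition gives $\bar\beta\equiv-\beta$ modulo $x$, which is impossible at the origin.

So framed data with this $C$ and $\nu$, up to scaling $\lambda$, are the line bundles $\cM=\cM_{v_0}$ with $\cM\otimes\sigma^*\cM\cong\omega_C$. Here the isomorphism is unique up to a scalar, and it is hermitian, as one sees in the fiber at the node. The map $\epsilon$ is also unique up to a scalar.

The bundle $\mathcal L=\pi^*\cM$ satisfies $\mathcal L\otimes\sigma^*\mathcal L\cong K_{\hat C}(q_1+q_2)$, which is \eqref{prym}. Each such $\mathcal L$ comes from exactly two $\cM$, whose gluings at the node differ by a sign. Put $\mathcal L_r=\mathcal L(-d(r))$. By Riemann--Roch and Serre duality,
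\[
\dim(H(r)\cap\ker\epsilon)=h^0(\mathcal L_r(-q_1-q_2))=h^0(\mathcal L_r)-1.
\]
So the stated condition is that of Lemma \ref{parity}.

Suppose that it holds, and let $\psi$ span $H^0(\mathcal L)$. Then $\psi$ does not vanish at both $q_1$ and $q_2$, so the differential $\psi\,\sigma^*\psi$ has opposite nonzero residues there. Hence $\psi$ descends for exactly one of the two gluings. That one is $G$-regular and the other is not. Now apply Theorem \ref{thmA}.
\end{proof}

These curves are the generic members of George's family, so Corollary \ref{nodal} is an exact form of \cite[Theorem 1.1]{Geo}.

\section{Networks in a disk}

A \emph{finite network} $X$ is a finite graph with conductances in $\C^*$ and $n\ge1$ numbered boundary vertices. A function $\phi$ is harmonic if $\Delta\phi=0$ at the interior vertices. Its boundary data are the restrictions of $\phi$ and of $I=\Delta\phi$ to the boundary. Since $\Delta$ is symmetric, these data form a Lagrangian subspace $B(X)\subset\C^{2n}$ containing $(\one,0)$. We regard it as a point of the Lagrangian Grassmannian $\LG$ of $W=(\one,0)^\perp/\C(\one,0)$. Note that $\dim\LG=\binom n2$.

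Call $X$ \emph{nondegenerate} if a harmonic function is determined by its boundary data. Replacing a nondegenerate subnetwork by another with the same $B$ changes neither $B(X)$ nor the nondegeneracy of $X$.

A \emph{disk network} is a finite network embedded in a disk, meeting the circle exactly in its boundary vertices, in order. Here moves may not delete a boundary vertex or identify two of them. They preserve $B$ and nondegeneracy.

\begin{theorem}\label{disk}
The map $B$ is a bijection from equivalence classes of nondegenerate disk networks with $n$ boundary vertices to $\LG$.
\end{theorem}

We use the following results of \cite{CGV,CIM}. A graph in the disk, each of whose components meets the boundary, can be reduced to a critical graph by moves that are valid for all positive conductances, and hence for generic complex ones. A critical graph has at most $\binom n2$ edges, and those with exactly $\binom n2$ edges are related by $Y-\Delta$ moves. The conductances on a critical graph are rational functions of $B$. Fix a critical graph with $\binom n2$ edges. For generic $L\in\LG$, let $\St(L)$ be the class of the network on it with $B=L$.

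\subsection{Boundary spikes and edges}
Let $X_0$ consist of $n\ge2$ isolated boundary vertices. Let $u_{2j-1}(t)$ attach an edge of conductance $1/t$ at the boundary vertex $j$, with its free end becoming the new vertex $j$. Let $u_{2j}(t)$ add an edge of conductance $t$ along the boundary arc from $j$ to $j+1$. Indices are cyclic, and $u_p(0)$ is the identity.

These operations act on equivalence classes. For $1\le p,q\le2n-1$, the moves give the relations of \cite{LP}:
\begin{gather}
u_p(a)u_p(b)=u_p(a+b),\qquad u_p(a)u_q(b)=u_q(b)u_p(a)\quad(|p-q|>1),\notag\\
u_p(a)u_q(b)u_p(c)=u_q(bc/d)\,u_p(d)\,u_q(ab/d)\quad(|p-q|=1),\label{braid}
\end{gather}
where $d=a+c+abc\neq0$. The first relation holds also when $a+b=0$, so the operations are invertible.

Let $\mathcal E_j$ be the group generated by the $u_p(t)$ with $p\neq2j$. Let $\mathcal H_j\subset\mathcal E_{j-1}\cap\mathcal E_j$ be generated by those that do not touch the vertex $j$, that is, with $p\ne2j-2,2j-1,2j$. On $B(X)$ the $u_p(t)$ act as the symplectic transvections along
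\[
\xi_{2j-1}=(\delta_j,0),\qquad\xi_{2j}=(0,\delta_j-\delta_{j+1}).
\]

\begin{lemma}\label{orbits}
The group $\mathcal E_j$ is transitive on $\LG$. The group $\mathcal H_j$ has two orbits: the Lagrangians that contain $\xi_{2j-1}$, and those that do not.
\end{lemma}
\begin{proof}
Identify $\mathfrak{sp}(W)$ with $\mathrm{Sym}^2W$, so that $\xi_p^2$ generates $u_p$. If $\xi$ is not orthogonal to a subspace $U$, then $[\mathrm{Sym}^2U,\xi^2]=U\xi$. Consecutive $\xi_p$ are not orthogonal. By induction, a string of consecutive generators generates the connected algebraic group with Lie algebra $\mathrm{Sym}^2U$, where $U$ is the span of their vectors.

For $\mathcal E_j$ we have $U=W$, and the group is $Sp(W)$. For $\mathcal H_j$ we have $U=\xi_{2j-1}^\perp$, and the group is the stabilizer of $\xi_{2j-1}$. Witt's extension theorem gives the orbits.
\end{proof}

The difficulty with special conductances is that a $Y-\Delta$ move may be undefined. We avoid it by surrounding the network with a generic invertible collar.

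\begin{lemma}\label{collar}
The orbit $\mathcal O_n=\mathcal E_jX_0$ is independent of $j$, and $B:\mathcal O_n\to\LG$ is a bijection.
\end{lemma}
\begin{proof}
First take $j=n$. Let $p_1\cdots p_l$ be a reduced word for the longest element of the symmetric group $S_{2n}$, and put $A(c)=u_{p_1}(c_1)\cdots u_{p_l}(c_l)$. For each $p\le2n-1$, braid and commutation moves change this word into one ending in $p$. By \eqref{braid} they change the parameters birationally. So for each fixed $t$ we have $A(c)u_p(t)=A(c')$ for generic $c$, with $c\mapsto c'$ birational. By composition, each $g\in\mathcal E_n$ has a birational map $\Phi_g$ with
\begin{equation}\label{absorb}
A(c)g=A(\Phi_g(c))\qquad\text{for generic }c.
\end{equation}

The same holds for multiplication on the left. So the closure of the image of $c\mapsto B(A(c)X_0)$ is $\mathcal E_n$-invariant, and this map is dominant by Lemma \ref{orbits}. The critical graph to which $A(c)X_0$ reduces must then have $\binom n2$ edges. Hence $A(c)X_0=\St(B(A(c)X_0))$ for generic $c$. With \eqref{absorb} we obtain
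\[
A(c)gX_0=\St\big(A(c)B(gX_0)\big)\qquad\text{for generic }c.
\]
If $B(gX_0)=B(g'X_0)$, choose $c$ generic for both $g$ and $g'$, and cancel $A(c)$. This gives $gX_0=g'X_0$. So $B:\mathcal E_nX_0\to\LG$ is injective, and it is surjective by Lemma \ref{orbits}.

By rotation, each $B:\mathcal E_jX_0\to\LG$ has an $\mathcal E_j$-equivariant inverse $\theta_j$, which agrees with $\St$ on a dense open set. The maps $\theta_{j-1}$ and $\theta_j$ are both $\mathcal H_j$-equivariant. They agree at $B(X_0)$ and at a generic point, hence on both orbits of $\mathcal H_j$. So they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{disk}}
Let $\mathcal O_1$ consist of the class of a single vertex. The classes in $\mathcal O_n$ are nondegenerate, and for $n\ge2$ the set $\mathcal O_n$ is stable under all $u_p(t)$. It remains to show that every nondegenerate $X$ lies in $\mathcal O_n$. We subdivide all loops and use induction on $|E|+2|V_{\rm interior}|+n$. If $X$ is not a single vertex, one of the following cases applies.

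\emph{(a) $n\ge2$ and some boundary vertex is isolated.} Remove it. By induction and Lemma \ref{collar}, what remains is equivalent to $gX_0$, for a word $g$ that adds no edge along the arc containing the removed vertex. Putting the vertex back gives $X\in\mathcal O_n$.

\emph{(b) Some interior vertex lies on a face that meets the circle in an arc.} Pull it to the circle, where it becomes the boundary vertex $j$ of a network $X'$. This network is nondegenerate, so $X'\in\mathcal O_{n+1}$ by induction. Moreover $\xi_{2j-1}\notin B(X')$, since otherwise $X$ would have a nonzero harmonic function with zero boundary data. By Lemmas \ref{orbits} and \ref{collar}, $X'$ is equivalent to $g\,u_{2j}(1)X_0$ with $g\in\mathcal H_j$. The same moves are allowed when $j$ is interior again. It is then a vertex of degree one, and removing it gives $X\in\mathcal O_n$.

\emph{(c) Neither (a) nor (b) holds.} Then every edge on a face that meets the circle in an arc is a chord between two boundary vertices, and every boundary vertex has such an edge. Among the parts of the disk cut off by a chord, take a minimal one. It contains no further boundary vertex, and its face along the circle is bounded by that chord alone. So $X=u_{2j}(t)X'$ with $X'$ nondegenerate, and induction applies.\qed

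\section{Classification of all networks}

\subsection{Planarization}
A \emph{periodic network} $\Gamma$ is a graph, not necessarily planar, with a free $\Z^2$-action having finitely many orbits, and with invariant conductances in $\C^*$. Suppose that it has no isolated vertices. Draw it equivariantly in the plane with transverse crossings, and pass to the torus.

Subdivide the edges by series moves, so that each crossing lies in a small disk containing just two crossing edges with four distinct endpoints. By Theorem \ref{disk} we can replace these two edges by a nondegenerate disk network with the same $B$. Let $p(\Gamma)$ be the equivalence class of the resulting planar network.

\begin{lemma}\label{planar}
The class $p(\Gamma)$ does not depend on these choices. If the Laplacian of $\Gamma$ has nonzero determinant, then $p(\Gamma)$ and $\Gamma$ have the same spectral datum.
\end{lemma}
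\begin{proof}
By Theorem \ref{disk}, two nondegenerate networks drawn in a disk with the same $B$ have equivalent planarizations. So the choice of replacements is immaterial. The subdivision is immaterial too. Series moves shift resistance along a stretch without crossings, and Theorem \ref{disk}, applied around a crossing, shifts it into and past the crossing.

Any two drawings are equivariantly homotopic. They are therefore related by isotopies, the three Reidemeister moves without over- and undercrossings, passing a strand across a vertex, and exchanging two consecutive edges at a vertex. After subdivision, each of these happens in a disk where the network is a disjoint union of arcs and at most one star, with all ends on the circle. Such a network is nondegenerate, and only its drawing changes. So Theorem \ref{disk} applies again.

Each replacement network is nondegenerate and its $B$ is the graph of a matrix. So its Dirichlet problem is uniquely solvable, and the interior block of its Laplacian is an invertible constant matrix. Eliminating these blocks by \eqref{schur} gives the Laplacian of the subdivided $\Gamma$. This proves the last statement.
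\end{proof}

Let $X$ be a finite network with a map from its boundary vertices to the vertices of a periodic network $\Gamma$. Write $\Gamma\cup X$ for the result of attaching $X$ and all its translates.

\begin{lemma}\label{replace}
Let $X,X'$ be nondegenerate, attached by the same map, with $B(X)=B(X')$. If neither union has isolated vertices, then $p(\Gamma\cup X)=p(\Gamma\cup X')$.
\end{lemma}
\begin{proof}
Instead of identifying each boundary vertex of $X$ with its image, join the two by a path with conductances $1,-1$. These paths can be drawn short and without crossings, and then contracted by move 3. So $p$ is unchanged.

The translates of $X$ are now disjoint. We can therefore draw $X$ in a small disk, with its boundary vertices in order on the circle and everything else outside. Do the same for $X'$ and apply Theorem \ref{disk}.
\end{proof}

In particular, merging parallel edges of $\Gamma$ and deleting its loops do not change $p(\Gamma)$. So $p(\Gamma)$ depends only on the Laplacian matrix. Every marked matrix $(\Delta,\one)$ is the Laplacian of a periodic network, whose conductances are read off from the coefficients of $\Delta$. Thus we have a class $p(\Delta,\one)$.

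\subsection{Invariance under congruence}

\begin{lemma}\label{constant}
If $g\in GL_n(\C)$ and $g\one=\one$, then $p(g^T\Delta g,\one)=p(\Delta,\one)$.
\end{lemma}
\begin{proof}
Write the network of $\Delta$ as $\Gamma_0\cup X$. Here $\Gamma_0$ has vertex set $\{1,\dots,n\}\times\Z^2$ and no edges. The network $X$ has vertex set $\{1,\dots,n\}\times\Omega$ for a finite $\Omega\subset\Z^2$, and all its vertices are boundary vertices. Let $q$ be the Laplacian of $X$, and let $\hat g=\bigoplus_\Omega g$. The network of $g^T\Delta g$ is $\Gamma_0\cup X_g$, where $X_g$ has Laplacian $\hat g^Tq\hat g$.

By Theorem \ref{disk} there is a nondegenerate network $T_g$, with $n$ unprimed and $n$ primed boundary vertices, whose boundary data are given by
\[
\phi'=g\phi,\qquad I=-g^TI'.
\]
For each $\gamma\in\Omega$, attach the primed side of a copy of $T_g$ to $\{1,\dots,n\}\times\{\gamma\}\subset X$. Take the unprimed vertices as the new boundary. The result $X_g'$ is nondegenerate and $B(X_g')=B(X_g)$. So $p(g^T\Delta g,\one)=p(\Gamma_0\cup X_g')$ by Lemma \ref{replace}.

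We can also write $\Gamma_0\cup X_g'=\Gamma_1\cup Y_g$. Here $\Gamma_1$ is the disjoint union of the translates of $X$. The network $Y_g$ consists of $|\Omega|$ copies of $T_g$ glued along their unprimed vertices, which become interior. It is nondegenerate, and $B(Y_g)$ is given by the conditions that all $\phi'_\gamma$ are equal and $\sum_\gamma I'_\gamma=0$. These do not involve $g$. By Lemma \ref{replace} we may replace $g$ by the identity.
\end{proof}

For any marked matrix, define $p(\Delta,\e)=p(g^T\Delta g,\one)$, where $g\in GL_n(\C)$ and $g\one=\e$. By Lemma \ref{constant} this is well defined and invariant under constant congruences.

\begin{lemma}\label{congruence}
The class $p(\Delta,\e)$ is invariant under all congruences, and under adding a summand $(U,0)$ with $U$ invertible over $R$.
\end{lemma}
\begin{proof}
The substitution $\phi_{n+1}\mapsto\phi_{n+1}-\phi_n$ turns $(\Delta,\one)\oplus(1,0)$ into the network of $\Delta$ with a pendant edge. So we may add identity summands.

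Fix a monomial $m$. For $J\subset\{1,\dots,n\}$, let $D_J$ be the diagonal matrix with entries $m$ on $J$ and $1$ on the complement $J^c$. It commutes with the constant matrices that preserve this splitting. We check invariance under congruence by $D_J$ in three cases.
\begin{itemize}
\item If $\e$ is nonzero on both $J$ and $J^c$, such a constant matrix takes $\e$ to $\one$. Congruence by $D_J$ then only changes the chosen lifts of the vertices.
\item If $\e$ vanishes on $J$, add an identity summand so that $|J^c|\ge2$, and arrange that no entry of $\e$ on $J^c$ is zero. For $j\in J^c$ we have $D_J=D_{J\cup\{j\}}D_{\{j\}}^{-1}$, and the first case applies to both factors.
\item If $\e$ vanishes on $J^c$, use the second case and $D_J=mD_{J^c}^{-1}$. Congruence by the scalar $m$ is trivial.
\end{itemize}
The matrices $D_J$ and $GL_n(\C)$ generate all elementary and all invertible diagonal matrices over $R$. So Theorem \ref{KL}(2) gives invariance under every congruence. The last assertion now follows from Theorem \ref{KL}(3).
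\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
The map is well defined by Lemma \ref{invariance}.

\emph{Surjectivity.} Given a datum, write $M=R^n/dR^n$ for a square matrix $d$. Choose a hermitian matrix $h$ over $\K$ with $\lambda(x,y)=x^*hy$. Then $b=hd$ has entries in $R$, and $d^*b=b^*d$. Nonsingularity of $\lambda$ gives $hR^n+R^n=(d^*)^{-1}R^n$, that is, $b^*R^n+d^*R^n=R^n$. So the image $Q$ of $\binom db$ is a free Lagrangian direct summand of $R^n\oplus R^n$, for the standard skew-hermitian form.

Apply Theorem \ref{KL}(4). After replacing $(d,h)$ by $(d\oplus I_a,h\oplus0)$, the Lagrangians $Q$ and $0\oplus R^n$ have a common Lagrangian complement. This complement is the graph of a hermitian matrix $\Theta$ over $R$, and $b-\Theta d$ is invertible over $R$. Then
\[
\Delta=(h-\Theta)^{-1}=d\,(b-\Theta d)^{-1}
\]
is a hermitian matrix over $R$ that presents $(M,\lambda)$. The map $\epsilon$ gives a marking $\e$. By Lemma \ref{planar}, $p(\Delta,\e)$ has the given datum.

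\emph{Injectivity.} The class of a planar network is $p(\Delta,\one)$. So it suffices to show that marked matrices $(\Delta,\e)$ and $(\Delta',\e')$ with the same datum have the same $p$.

Let $\pi,\pi'$ be their projections onto $M$. After adding identity summands, these become $(\pi,0)$ and $(0,\pi')$ on the same free module. Each differs from $(\pi,\pi')$ by a block triangular automorphism. By Lemma \ref{congruence} we may thus assume that $\pi=\pi'$. Then $\e=\e'$, the matrix $\Delta^{-1}\Delta'$ is invertible over $R$, and $\Theta=\Delta^{-1}-\Delta'^{-1}$ has entries in $R$. Consider the marked matrix
\[
\begin{pmatrix}\Delta'&1&0\\1&-\Theta&-1\\0&-1&0\end{pmatrix},\qquad\begin{pmatrix}\e\\0\\\e\end{pmatrix}.
\]
Its lower right $2\times2$ block is invertible over $R$, with Schur complement $\Delta'$. Its upper left $2\times2$ block has determinant $\pm\det(\Delta^{-1}\Delta')$, so it is also invertible over $R$. The Schur complement of that block is $(\Theta+\Delta'^{-1})^{-1}=\Delta$. By \eqref{schur} and Lemma \ref{congruence}, $p(\Delta,\e)=p(\Delta',\e')$.\qed

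\section{Comparison with the dimer model}\label{conj}

Superposing a minimal graph $G$ and its dual gives a weighted bipartite graph $\Gamma_G$. A Kasteleyn operator for it is
\[
\mathsf K:R^{E(G)}\to R^{V(G)}\oplus R^{F(G)},\qquad\mathsf Ke=c_e(\delta_{\mathrm{left}(e)}-\delta_{\mathrm{right}(e)})-(\delta_f-\delta_{f'}),
\]
where $e$ is crossed from $f$ to $f'$. The dimer spectral divisor at $v_0$ is the zero locus of $\delta_{v_0}$ in $\coker\mathsf K$, that is, the cycle of $\coker\mathsf K/R\delta_{v_0}$. The following was conjectured in \cite[\S9]{Geo}.

\begin{proposition}
If a generic network on $G$ has spectral data $(C,S,\nu)$, then its dimer model has spectral data $(C,S+(1,1),\nu)$.
\end{proposition}
\begin{proof}
The component $R^{E(G)}\to R^{F(G)}$ of $\mathsf K$ is the boundary map of $\tilde G^\vee$. Since the plane is contractible, its cokernel is $R/(z-1,w-1)$, and its kernel is freely generated by the loops around the vertices $v$. The operator $\mathsf K$ sends such a loop to $\Delta\delta_v$. The snake lemma gives
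\[
0\to\coker\Delta\to\coker\mathsf K\to R/(z-1,w-1)\to0.
\]
So $\det\mathsf K$ and $\det\Delta$ agree up to a unit, and the curves coincide. Both labellings are defined by the weights of the zig-zag paths of $\Gamma_G$. Dividing the first two terms by $R\delta_{v_0}$ shows that the divisors differ by the point $(1,1)$.
\end{proof}

For conductances $\pm1$, compare \cite[\S7]{SW2}. The exact sequence holds for every $c$. The dual network has an isomorphic middle term, so it has the same characteristic polynomial up to a unit.

\section{Appendix}

We collect the results on $R$ used above. The standard skew-hermitian form on $R^n\oplus R^n$ is $((x,y),(x',y'))\mapsto x^*y'-y^*x'$.

\begin{theorem}[\cite{BHS,Ran1,Ran2}]\label{KL}
\leavevmode
\begin{enumerate}
\item Finitely generated projective $R$-modules are stably free.
\item If $g\in GL_n(R)$, then some $g\oplus I_a$ is a product of elementary and diagonal matrices.
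\item If $U\in GL_n(R)$ is hermitian, then some $U\oplus I_a$ is congruent to $I_{n+a}$.
\item Let $Q,Q'$ be free Lagrangian direct summands of the standard skew-hermitian form on $R^n\oplus R^n$. For some $a$, the Lagrangians $Q\oplus(R^a\oplus0)$ and $Q'\oplus(0\oplus R^a)$ have a common Lagrangian complement.
\end{enumerate}
\end{theorem}

Parts (1) and (2) say that $K_0(R)=\Z$ and $K_1(R)=R^\times$ \cite{BHS}. For the others, the Novikov--Ranicki splitting \cite{Ran1} states that
\[
L^h_n(A[z^{\pm1}])\cong L^h_n(A)\oplus L^p_{n-1}(A),\qquad\bar z=z^{-1},
\]
for every ring with involution $A$. The decorations $h$ and $p$ agree for $\C$ and $\C[z^{\pm1}]$, where projective modules are free. For $\C$ with the trivial involution, $L_n=\Z/2,0,0,0$ for $n\equiv0,1,2,3$ modulo $4$. Hence $L^h_0(R)=\Z/2$, generated by the form $(1)$, and $L^h_3(R)=0$.

Since $2$ is invertible, quadratic and hermitian forms coincide. The value of $L_0^h$ gives (3), because the hyperbolic plane is congruent to $I_2$ over $\C$. A pair of Lagrangians as in (4) is a formation, with a class in $L^h_3(R)$. A formation has class zero exactly when it is stably isomorphic to a boundary, and the two Lagrangians of a boundary have a common Lagrangian complement \cite[\S1.6]{Ran2}. This gives (4).

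\end{document}
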